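\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{dilemma}{Distance Lemma}
\newtheorem*{inclemma}{Incompatibility Lemma}
\newtheorem*{multinerve}{Multinerve Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Lines}{\mathfrak{L}}
\newcommand{\s}{^\ast}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}[1]{\mathit{#1}}

\title{Geometric Permutations and the Helly Number of Unit Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that four non-overlapping unit balls $A,B,C,D$ in $\R^d$
  cannot have line transversals in both of the orders $\ord{ABCD}$ and
  $\ord{ACDB}$, as conjectured by Ha, Cheong, Goaoc, and Yang.
  Consequently, any $n\ge 4$ non-overlapping unit balls have at most
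  two geometric permutations. Both the bound and the range of $n$ are
  optimal. We use this result to show that, for every $d\ge 3$, the
  Helly number for line transversals to disjoint unit balls in $\R^d$
  is exactly $4d-4$.
\end{abstract}

\section{Introduction}

A finite family $\F$ of closed balls in $\R^d$ is
\emph{non-overlapping} if the balls have pairwise disjoint interiors.
A \emph{line transversal} to $\F$ is a line that meets all of them.
Following Ha et al.~\cite{HCGY}, we do not count lines that are
tangent to two balls at a common point. An oriented transversal then
orders the balls, and this order, taken up to reversal, is a
\emph{geometric permutation} of~$\F$.

Smorodinsky et al.~\cite{SMS} showed that the maximum number of
geometric permutations of $n$ disjoint balls of arbitrary radii is
$\Theta(n^{d-1})$. For unit balls the number is bounded. Three unit
disks in the plane can have three geometric permutations, and four or
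more have at most two~\cite{AHKT,SMS}. In higher dimensions, a bound
of four for large $n$~\cite{HXC,KSZ} was improved by Cheong et
al.~\cite{CGN} to three for all $n$ and two for $n\ge 9$; in the
latter range, the two permutations differ by a swap of adjacent balls.
Ha et al.~\cite{HCGY} extended the bound of two to $n\ge 7$. They also
reduced the remaining cases $n=4,5,6$ to a conjecture on four balls
and two lines.

Geometric permutations are one of the main tools for a problem of
Danzer~\cite{Danzer}. Let $H_d$ be the smallest integer with the
following property: a finite family of disjoint unit balls in $\R^d$
has a line transversal whenever all its subfamilies of size at most
$H_d$ have one. Danzer proved that $H_2=5$. Holmsen et al.~\cite{HKL}
showed that the \emph{Helly number} $H_d$ is finite for $d=3$, and
Cheong et al.~\cite{CGHP} showed that $H_d\le 4d-1$ for all $d$. Colin
de Verdi\`ere et al.~\cite{CGG} obtained $H_d\le 4d-2$ for $d\ge 6$.
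From below, Cheong et al.~\cite{CGH} proved $H_d\ge 2d-1$, which left
a gap of a factor of two.

\bigskip

In this paper we settle both questions. Our main result is the
following.

\begin{theorem}
  \label{the:main}
  A family of $n\ge 4$ non-overlapping unit balls in $\R^d$ has at
  most two geometric permutations. If it has two, then they differ by
  the swap of two adjacent balls.
\end{theorem}

\noindent
The theorem fails for $n=3$, and everything it allows does occur for
$d\ge2$. Indeed, take two disjoint, almost touching unit disks centered
on the second coordinate axis, symmetrically about the origin, and add
any number of disjoint disks centered on the first axis, on either
side. If the gap between the first two disks is small enough, then
their two inner common tangents are transversals, and their orders
differ by the swap of these two disks.

The geometric content of Theorem~\ref{the:main} is the next lemma,
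which proves Conjecture~1 of Ha et al.~\cite{HCGY}.

\begin{inclemma}
  No four non-overlapping unit balls $A,B,C,D$ in $\R^d$ have both a
  line transversal with order $\ord{ABCD}$ and a line transversal with
  order $\ord{ACDB}$.
\end{inclemma}

We derive Theorem~\ref{the:main} from this lemma in
Section~\ref{sec:two}, and prove the lemma in Section~\ref{sec:proof}.
The proof is elementary and treats the two lines separately. Write
$a,b,c,d$ for the centers of $A,B,C,D$. We show that the first order
forces an inequality between the three distances $|ab|$, $|bc|$, and
$|ad|$, and that the second order forces the opposite inequality.

\bigskip

In Section~\ref{sec:helly} we apply Theorem~\ref{the:main} to Danzer's
problem.

\begin{theorem}
  \label{the:helly}
  For every $d\ge 3$ we have $H_d=4d-4$.
\end{theorem}

\noindent
In particular $H_3=8$, where the bounds quoted above give
$5\le H_3\le 11$. Theorem~\ref{the:main} enters the proofs of both the
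upper and the lower bound. Along the way we obtain the optimal
constant in the Hadwiger-type theorem for ordered families of disjoint
unit balls (Theorem~\ref{the:hadwiger}).

\section{At most two geometric permutations}
\label{sec:two}

The center of a ball is always denoted by the corresponding lower-case
letter. The dimension plays no role in this section and the next, and
there $d$ is the center of $D$. Two linear orders \emph{disagree} on a
pair of elements if they order it differently. We need the following
result of Ha et al.~\cite{HCGY}.

\begin{dilemma}
  For non-overlapping unit balls, a line transversal with order
  $\ord{ABCD}$ forces each of $|ab|$, $|bc|$, $|cd|$ to be strictly
  smaller than $|ad|$.
\end{dilemma}

The case analysis in the next lemma is also that of~\cite{HCGY}.

\begin{lemma}
  \label{lem:four}
  If four non-overlapping unit balls have the geometric permutation
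  $\ord{ABCD}$, then any other geometric permutation of these balls is
  $\ord{BACD}$, $\ord{ACBD}$, or $\ord{ABDC}$.
\end{lemma}
\begin{proof}
  Four elements have twelve orders up to reversal, so we must exclude
  eight. In each of $\ord{ADCB}$, $\ord{BADC}$, $\ord{BDAC}$, and
  $\ord{CBAD}$, the balls $A$ and $D$ are adjacent, and the first and
  last balls are adjacent in $\ord{ABCD}$. The distance lemma
  therefore excludes these four. By the incompatibility lemma, orders
  of the form $\ord{WXYZ}$ and $\ord{WYZX}$ do not occur together.
  Taking for $\ord{WXYZ}$ the orders $\ord{ABCD}$, $\ord{ADBC}$,
  $\ord{DCBA}$, and $\ord{DACB}$ excludes, respectively, $\ord{ACDB}$,
  $\ord{ADBC}$, $\ord{CABD}$, and $\ord{BCAD}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  Let $\sigma$ and $\tau$ be orders that represent distinct geometric
  permutations. By Lemma~\ref{lem:four}, every quadruple of balls is
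  of one of two types: $\sigma$ and $\tau$ disagree on at most one of
  its pairs, or they agree on at most one of its pairs. Two quadruples
  that share three balls share three pairs, and so have the same type.
  Hence all quadruples have the same type, and after reversing $\tau$
  if necessary it is the first. Any two pairs lie in a common
  quadruple, so $\sigma$ and $\tau$ disagree on exactly one pair. This
  pair is adjacent, since a ball between its two members would give a
  second disagreement.

  A third geometric permutation would likewise be represented by an
  order $\tau'$ that disagrees with $\sigma$ on exactly one pair. Then
  $\tau$ and $\tau'$ disagree on exactly two pairs. But by what we
  just proved, this number is either $1$ or $\binom n2-1\ge5$.
\end{proof}

\section{Proof of the incompatibility lemma}
\label{sec:proof}

For two points $x,y$ let $e_{xy}=|xy|^2-4$, so that $e_{xy}\ge0$ for
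the centers of non-overlapping unit balls. For four balls $A,B,C,D$,
and for $0\le\zeta\le\pi/4$, we set
\[
  \Gamma=\frac{e_{ad}-e_{ab}-e_{bc}}{4},
  \qquad
  \Phi(\zeta)=\sqrt2\,\sin\zeta\,\bigl(1-\cos(\zeta+\pi/4)\bigr)
  =\sin\zeta\,(\sqrt2+\sin\zeta-\cos\zeta).
\]
The incompatibility lemma is an immediate consequence of the following
two statements about non-overlapping unit balls.

\begin{lemma}
  \label{lem:abcd}
  If there is a line transversal with order $\ord{ABCD}$, then
  $\Gamma\ge0$, and every $\zeta\in[0,\pi/4]$ with
  $\Gamma\le\sin2\zeta$ satisfies $e_{ab}\le4\Phi(\zeta)$.
\end{lemma}

\begin{lemma}
  \label{lem:acdb}
  If there is a line transversal with order $\ord{ACDB}$ and
  $\Gamma\ge0$, then some $\zeta\in[0,\pi/4]$ satisfies
  $\Gamma\le\sin2\zeta$ and $e_{ab}>4\Phi(\zeta)$.
\end{lemma}

As in the proof of the distance lemma in~\cite{HCGY}, we split every
point into components along and across the transversal $\ell$. We make
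$\ell$ the first coordinate axis and write $x=(x',x\s)$, with
$x'\in\R$ and $x\s\in\ell^\perp$. For the center $x$ of a ball we have
$\eps_x:=1-|x\s|^2\ge0$, and the numbers $x'$ increase strictly in the
order induced by $\ell$. The parallelogram law gives, for any two
points,
\begin{equation}
  \label{eq:e}
  e_{xy}=(y'-x')^2-|x\s+y\s|^2-2\eps_x-2\eps_y .
\end{equation}
In particular, the centers of two distinct balls satisfy
\begin{equation}
  \label{eq:gap}
  |y'-x'|\ge|x\s+y\s| .
\end{equation}
We can make a ball $X$ tangent to $\ell$ by \emph{lifting} it: we add
a new coordinate, equal to $\sqrt{\eps_x}$ for $x$ and to zero for the
other centers. This preserves the order along $\ell$, increases
$e_{xy}$ by $\eps_x$ for every other center $y$, and leaves the
remaining distances unchanged.

\begin{proof}[Proof of Lemma~\ref{lem:abcd}]
  Lifting $B$ does not increase $\Gamma$ and does not decrease
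  $e_{ab}$, so we may assume that $|b\s|=1$. Let
  \[
    p=b'-a',\qquad q=d'-b',\qquad v=a\s+b\s,\qquad w=d\s-b\s .
  \]
  Since $v+w=a\s+d\s$, Equation~\eqref{eq:e} gives
  \[
    e_{ad}-e_{ab}=2(pq-v\cdot w)+q^2-|w|^2-2\eps_d .
  \]
  We have $q=(c'-b')+(d'-c')$ and $|w|\le|b\s+c\s|+|c\s+d\s|$. We
  square both relations, compare the cross terms
  using~\eqref{eq:gap}, and apply~\eqref{eq:e} to obtain
  \[
    q^2-|w|^2\ge\bigl((c'-b')^2-|b\s+c\s|^2\bigr)
    +\bigl((d'-c')^2-|c\s+d\s|^2\bigr)\ge e_{bc}+2\eps_d .
  \]
  It follows that $q\ge|w|$ and
  \begin{equation}
    \label{eq:gamma1}
    2\Gamma\ge pq-v\cdot w .
  \end{equation}
  As $p\ge|v|$ by~\eqref{eq:gap}, this proves $\Gamma\ge0$.

  \medskip

  Write $|v|=2\sin\alpha$ and $|w|=2\sin\beta$ with
  $\alpha,\beta\in[0,\pi/2]$, and let $\rho=p/2\ge\sin\alpha$. From
  $q\ge|w|$ and $q^2+|w|^2=|bd|^2\ge4$ we get
  $q\ge2\max\{\sin\beta,\cos\beta\}$. Since $b\s$ is a unit vector,
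  the inequalities $|v-b\s|\le1$ and $|w+b\s|\le1$ can be written as
  \[
    v\cdot b\s\ge|v|\sin\alpha,\qquad w\cdot b\s\le-|w|\sin\beta .
  \]
  If $v$ and $w$ are nonzero, then $\angle(v,b\s)\le\pi/2-\alpha$ and
  $\angle(w,b\s)\ge\pi/2+\beta$, and so $\angle(v,w)\ge\alpha+\beta$.
  In all cases $v\cdot w\le4\sin\alpha\sin\beta\cos(\alpha+\beta)$,
  and \eqref{eq:gamma1} yields
  \[
    \Gamma\ge2f_{\alpha,\rho}(\beta),\qquad\text{where}\quad
    f_{\alpha,\rho}(\beta)=\rho\max\{\sin\beta,\cos\beta\}
    -\sin\alpha\sin\beta\cos(\alpha+\beta).
  \]

  We claim that if $\alpha\le\pi/4$ and $\rho\ge\sin\alpha$, then the
  minimum of $f_{\alpha,\rho}$ on $[0,\pi/2]$ is attained at $\pi/4$.
  For $\beta<\pi/4$ we have $\alpha+2\beta\le\pi/2+\beta$, hence
  $\cos(\alpha+2\beta)\ge-\sin\beta$ and
  \[
    f_{\alpha,\rho}'(\beta)=-\rho\sin\beta-\sin\alpha\cos(\alpha+2\beta)\le0 .
  \]
  For $\beta>\pi/4$ we have $\cos(\alpha+2\beta)\le0$, hence
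  $f_{\alpha,\rho}'(\beta)=\rho\cos\beta-\sin\alpha\cos(\alpha+2\beta)\ge0$.
  This proves the claim.

  \medskip

  Now let $\zeta\in[0,\pi/4]$ satisfy $\Gamma\le\sin2\zeta$. If
  $\alpha>\pi/4$, then $\cos(\alpha+\beta)\le\cos(\pi/4+\beta)$, and
  the claim gives
  \[
    f_{\alpha,\rho}(\beta)
    \ge\sqrt2\sin\alpha\cdot f_{\pi/4,\,1/\sqrt2}(\beta)
    \ge\sqrt2\sin\alpha\cdot\tfrac12>\tfrac12 ,
  \]
  contradicting $\Gamma\le1$. Hence $\alpha\le\pi/4$, and
  \begin{equation}
    \label{eq:gamma2}
    \sin2\zeta\ge2f_{\alpha,\rho}(\pi/4)
    =\sqrt2\,\rho-\sin\alpha\,(\cos\alpha-\sin\alpha).
  \end{equation}
  We substitute
  \[
    s=\sqrt2\sin\zeta,\qquad t=\sqrt2\cos\zeta,\qquad
    \xi=\cos2\alpha+\sin2\alpha,\qquad \eta=\cos2\alpha-\sin2\alpha .
  \]
  Then $s^2+t^2=\xi^2+\eta^2=2$ and $8\Phi(\zeta)=4s^2+8s-4st$, and
  \eqref{eq:gamma2} reads $2\sqrt2\,\rho\le2st+\xi-1$. Since $\rho>0$,
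  Equation~\eqref{eq:e} gives
  \[
    2e_{ab}\le8\rho^2-8\sin^2\alpha\le(2st+\xi-1)^2+2\xi+2\eta-4 .
  \]
  Therefore
  \begin{align}
    8\Phi(\zeta)-2e_{ab}
    &\ge4s^2+8s+3-2\eta-(2st+\xi)^2 \nonumber\\
    &=4s^4-4s^2+8s+1-2\eta+\eta^2-4st\xi \nonumber\\
    &=(\eta+2s^2-1)^2+4s\,(2-t\xi-s\eta). \label{eq:sos}
  \end{align}
  The last expression is nonnegative, because $s\ge0$ and, by the
  Cauchy--Schwarz inequality, $t\xi+s\eta\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:acdb}]
  Lifting $D$ does not decrease $\Gamma$ and does not change $e_{ab}$,
  so we may assume that $|d\s|=1$. The three gaps
  \[
    p=c'-a',\qquad q=d'-c',\qquad r=b'-d'
  \]
  are positive. Define $\alpha,\beta,\omega\in[0,\pi/2]$ by
  \[
    a\s\cdot c\s=-\cos2\alpha,\qquad
    c\s\cdot d\s=-\cos2\beta,\qquad
    a\s\cdot d\s=\cos2\omega .
  \]
  Without moving any ball, we extend $a\s$ and $c\s$ to unit vectors
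  $\hat a$ and $\hat c$, using a separate new coordinate for each.
  Then $2\alpha$, $2\beta$, and $2\omega$ are the pairwise angles of
  the unit vectors $\hat a$, $-\hat c$, and $d\s$. The triangle
  inequalities for arcs and for chords give
  \[
    \omega\le\alpha+\beta,\qquad \sin\omega\le\sin\alpha+\sin\beta .
  \]
  From $|ac|\ge2$ and $|cd|\ge2$ we get
  \begin{equation}
    \label{eq:pq}
    p^2\ge4-|a\s-c\s|^2\ge4\sin^2\alpha+\eps_a,\qquad
    q^2\ge4-|c\s-d\s|^2\ge4\sin^2\beta .
  \end{equation}
  In particular, $p+q\ge2\sin\omega$.

  \medskip

  We compare $b$ with the point $m=(d',-d\s)$, the reflection of $d$
  in $\ell$. Let $v=a\s-d\s$ and $w=b\s+d\s$, and note that $r\ge|w|$
  by~\eqref{eq:gap}. Since $v+w=a\s+b\s$ and $\eps_m=\eps_d=0$,
  Equation~\eqref{eq:e} gives
  \[
    e_{ab}=e_{am}+e_{db}+2\bigl((p+q)r-v\cdot w\bigr).
  \]
  The vector $\hat v=\hat a-d\s$ has length $2\sin\omega$ and, if
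  nonzero, makes the angle $\pi/2+\omega$ with $d\s$. On the other
  hand, $w\cdot d\s=1+b\s\cdot d\s\ge0$. Thus
  $\angle(\hat v,w)\ge\omega$ if both vectors are nonzero, and in all
  cases $v\cdot w=\hat v\cdot w\le2r\sin\omega\cos\omega$. We conclude
  that
  \begin{equation}
    \label{eq:abam}
    e_{ab}\ge e_{am}+4r\sin\omega\,(1-\cos\omega).
  \end{equation}
  In particular, $e_{ad}-e_{ab}\le e_{ad}-e_{am}=-4\cos2\omega$.

  By~\eqref{eq:gap}, the vectors $m-c=(q,-c\s-d\s)$ and $b-m=(r,w)$
  have a nonnegative inner product. Hence
  $e_{bc}\ge e_{cm}=e_{cd}+4\,c\s\cdot d\s\ge-4\cos2\beta$. As also
  $e_{bc}\ge0$, we have $e_{bc}\ge-4\cos2\psi$ for
  $\psi=\max\{\beta,\pi/4\}$. Altogether,
  \[
    0\le\Gamma\le\cos2\psi-\cos2\omega .
  \]
  It follows that $\omega\ge\psi$, and we set
  $\zeta=\omega-\psi\in[0,\pi/4]$. Since
  $\pi/2+\zeta\le\omega+\psi\le\pi$, we obtain
  \[
    \Gamma\le2\sin\zeta\,\sin(\omega+\psi)\le2\sin\zeta\cos\zeta=\sin2\zeta .
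  \]

  \medskip

  It remains to bound $e_{ab}$ from below. Let $\gamma=\omega-\beta$,
  so that $\zeta\le\gamma\le\alpha$. Using~\eqref{eq:pq} and the
  identity
  $\sin^2\omega=\sin^2\gamma+\sin^2\beta+2\sin\gamma\sin\beta\cos\omega$,
  we find
  \begin{align*}
    e_{am}&=(p+q)^2-\eps_a-4\sin^2\omega
    \;\ge\;(2\sin\gamma+q)^2-4\sin^2\omega\\
    &=(q^2-4\sin^2\beta)+4\sin\gamma\,(q-2\sin\beta\cos\omega)
    \;\ge\;4q\sin\zeta\,(1-\cos\omega).
  \end{align*}
  We insert this in~\eqref{eq:abam}. Since $r>0$ and
  $\zeta+\pi/4\le\omega\le\pi/2$, we get
  \[
    e_{ab}>4(q+r)\sin\zeta\,(1-\cos\omega)
    \ge4(q+r)\sin\zeta\,\bigl(1-\cos(\zeta+\pi/4)\bigr).
  \]
  Finally, \eqref{eq:gap} gives
  $q+r\ge|c\s+d\s|+|d\s+b\s|\ge|b\s-c\s|$, a form of
  \cite[Lemma~7]{CGN}. Thus $2(q+r)^2\ge|bc|^2\ge4$, so
  $q+r\ge\sqrt2$ and $e_{ab}>4\Phi(\zeta)$.
\end{proof}

\section{The Helly number of disjoint unit balls}
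\label{sec:helly}

From now on $d\ge3$ is the dimension. We describe an oriented line by
its direction $u\in\mathbb S^{d-1}$ and its point $x\in u^\perp$. The
space $\Lines$ of oriented lines is then a connected, non-compact
manifold of dimension $2d-2$.

Consider an ordered family of at least two disjoint congruent closed
balls. Cheong et al.~\cite{CGHP} proved that the directions of the
transversals inducing the given order form a spherically convex subset
of an open hemisphere (see also~\cite{BGP,HKL}). The following
consequence is essentially theirs as well. We repeat the argument
because we also need it for open balls.

\begin{lemma}
  \label{lem:contractible}
  Consider an ordered family of at least two congruent balls with
  disjoint closures, either all open or all closed. The set of
  oriented transversals inducing the given order is empty or
  contractible.
\end{lemma}
\begin{proof}
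  The set $K$ of directions of these transversals is a convex subset
  of an open hemisphere. For open balls this holds because $K$ is the
  increasing union of the corresponding sets for smaller concentric
  closed balls. For $u\in K$, let $z(u)\in u^\perp$ be the center of
  the smallest ball enclosing the projections of the centers on
  $u^\perp$; it depends continuously on $u$. The set of $x\in u^\perp$
  for which $(u,x)$ is a transversal is convex and contains $z(u)$,
  and the induced order depends only on $u$. Moving $x$ linearly to
  $z(u)$ is therefore a deformation retraction onto a copy of~$K$.
\end{proof}

The induced order is locally constant on the set of oriented
transversals. So the connected components of this set correspond
bijectively to the orders that are realized.

\subsection{Ordered families}

Cheong et al.~\cite{CGHP} proved the next statement with $2d+1$ in
place of $2d-1$, and with $2d$ if the transversal in the conclusion
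may induce any order. The examples of~\cite{CGH} show that $2d-1$
cannot be lowered, even for this weaker conclusion.

\begin{theorem}
  \label{the:hadwiger}
  Let $\prec$ be a linear order on a finite family $\F$ of disjoint
  unit balls in $\R^d$, $d\ge3$. If every subfamily of size at most
  $2d-1$ has a transversal inducing $\prec$, then so does $\F$.
\end{theorem}

We use a tool of Colin de Verdi\`ere et al.~\cite{CGG}. The
\emph{multinerve} of a finite family of sets has one $k$-simplex for
every subfamily of size $k+1$ and every connected component of its
intersection. A face of this simplex is obtained by passing to a
smaller subfamily and to the component that contains the given one.
Homology is reduced and has rational coefficients.

\begin{multinerve}
  Let $\mathcal T$ be a finite family of open sets in a locally
  arcwise connected space, and let $s\ge0$. Suppose that
  $\tilde H_i(\bigcap\mathcal S)=0$ for every non-empty
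  $\mathcal S\subseteq\mathcal T$ and every
  $i\ge\max\{1,s-|\mathcal S|\}$. Then the multinerve of $\mathcal T$
  and the union of $\mathcal T$ have isomorphic homology in every
  dimension $k\ge s$.
\end{multinerve}

\begin{proof}[Proof of Theorem~\ref{the:hadwiger}]
  Suppose not, and let $\G=\{X_1,\dots,X_m\}$ be a minimal subfamily
  with no transversal inducing $\prec$. Then $m\ge2d$. We replace the
  balls by slightly larger concentric open balls of equal radius. If
  the enlargement is small enough, then their closures are disjoint
  and, by compactness, there is still no transversal
  inducing~$\prec$.

  Let $T_i\subset\Lines$ be the open set of lines meeting $X_i$. It is
  homotopy equivalent to $\mathbb S^{d-1}$, and by
  Lemma~\ref{lem:contractible} an intersection of two or more of the
  $T_i$ has contractible components. So the multinerve theorem applies
  with $s=d+1$. An open subset of $\Lines$ is a $(2d-2)$-manifold
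  without compact components, and so its homology vanishes in
  dimensions $2d-2$ and higher. Since $m-2\ge2d-2\ge d+1$, every
  $(m-2)$-cycle of the multinerve of the $T_i$ is a boundary.

  A simplex of positive dimension of this multinerve is a subfamily of
  $\G$ together with an order realized on it, and its faces are
  obtained by restricting the order. By the minimality of $\G$, the
  chain
  \[
    \sum_{i=1}^m(-1)^i\,\bigl(\G\setminus\{X_i\},\prec\bigr)
  \]
  is defined. It is an $(m-2)$-cycle, hence a boundary, and so each of
  its simplices is a face of an $(m-1)$-simplex. In other words, for
  every $i$ there is a realized order $\sigma_i$ on $\G$ that agrees
  with $\prec$ on $\G\setminus\{X_i\}$.

  Each $\sigma_i$ disagrees with $\prec$ on some pair, and every such
  pair contains $X_i$. The same order can therefore occur for at most
  two indices. Moreover, $\sigma_i$ is never the reverse of
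  $\sigma_j$, as the two agree on $\G\setminus\{X_i,X_j\}$. The
  closures of the enlarged balls thus have at least $m/2\ge3$
  geometric permutations, contradicting Theorem~\ref{the:main}.
\end{proof}

\subsection{The upper bound}

As in~\cite{CGHP}, the plan is to find one small obstruction for each
of two orders that differ by a swap.

\begin{proof}[Proof of Theorem~\ref{the:helly}, upper bound]
  Let $\F$ be a family of $n$ disjoint unit balls that has no
  transversal, while all its proper subfamilies have one. Let
  $h=2d-1$, and assume for a contradiction that $n\ge4d-3=2h-1$. Then
  $n\ge9$ and $n-h\ge4$. For every $X\in\F$, choose an order $\pi_X$
  induced by a transversal to $\F\setminus\{X\}$. We can arrange that
  \begin{itemize}
  \item[$(\ast)$] any two orders $\pi_X$ and $\pi_Y$ disagree on at
    most one pair of $\F\setminus\{X,Y\}$.
  \end{itemize}
  To see this, fix $Z\in\F$. By Theorem~\ref{the:main}, we can reverse
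  some of the $\pi_X$ so that each disagrees with $\pi_Z$ on at most
  one pair. Then $\pi_X$ and $\pi_Y$ agree on all but at most two of
  the at least $15$ pairs of $\F\setminus\{X,Y,Z\}$. By
  Theorem~\ref{the:main}, they either agree on at most one pair or
  disagree on at most one pair, so $(\ast)$ holds.

  For a pair $e\subset\F$, the $n-2$ balls $X\notin e$ fall into two
  \emph{classes}, according to the way $\pi_X$ orders $e$. We
  distinguish two cases.

  \medskip

  Assume first that for some pair $e$ both classes $\F_1$ and $\F_2$
  have at least three members. Let $f\ne e$ be another pair. Both
  $\F_1\setminus f$ and $\F_2\setminus f$ are non-empty. For
  $X\in\F_1\setminus f$ and $Y\in\F_2\setminus f$, the orders $\pi_X$
  and $\pi_Y$ disagree on $e$, and hence agree on $f$. So all $\pi_X$
  with $X\notin e\cup f$ order $f$ in the same way. For $i=1,2$, let
  $\prec_i$ order every pair $f\neq e$ in this common way, and order
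  $e$ as the class $\F_i$ does. Then $\pi_X$ is the restriction of
  $\prec_i$ for every $X\in\F_i$. The relation $\prec_i$ is a linear
  order, because on every triple it coincides with some $\pi_X$. If
  the triple contains $e$, take $X\in\F_i$ outside the triple;
  otherwise take any $X$ outside the triple and outside $e$.

  By Theorem~\ref{the:hadwiger}, some $\G_i\subset\F$ with
  $|\G_i|\le h$ has no transversal inducing $\prec_i$. We have
  $\F_i\subseteq\G_i$, since for $X\in\F_i\setminus\G_i$ the order
  $\pi_X$ would restrict to $\prec_i$ on $\G_i$. We also have
  $e\subseteq\G_i$, since otherwise the same would be true of any
  $X\notin\G_i\cup e$, and such an $X$ exists. Hence $|\F_i|\le h-2$
  and $n\le2h-2$, a contradiction.

  \medskip

  Assume now that for every pair one of the two classes has at most
  two members. Let $\prec$ order each pair as its larger class does,
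  so that on any given pair at most two of the $\pi_X$ disagree with
  $\prec$. By parity, three orders of a set cannot pairwise disagree
  on exactly one pair. By $(\ast)$, for any $\G\subset\F$ the orders
  $\pi_X$ with $X\notin\G$ therefore have at most two distinct
  restrictions to $\G$. If $\G$ is a triple, then one restriction
  occurs at least $(n-3)/2\ge3$ times, and so it coincides with
  $\prec$. Thus $\prec$ is a linear order.

  By Theorem~\ref{the:hadwiger}, some $\G\subset\F$ with $|\G|\le h$
  has no transversal inducing $\prec$. For $X\notin\G$, the set $I_X$
  of pairs of $\G$ on which $\pi_X$ disagrees with $\prec$ is
  non-empty. By $(\ast)$, the symmetric difference of two such sets
  has at most one element. So the sets $I_X$ are nested and have a
  pair in common. On this pair at least $n-h\ge4$ of the $\pi_X$
  disagree with $\prec$, again a contradiction.
\end{proof}

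\subsection{The lower bound}

A family \emph{pins} a line if this line is an isolated point of its
set of transversals. Cheong et al.~\cite{CGH} obtained the bound
$H_d\ge2d-1$ by shrinking a minimal pinning of one line by $2d-1$
balls. We use their linearization of the tangency conditions and their
shrinking step, but we pin two lines at once. They are the inner
tangents of two almost touching balls, and the two pinnings share
exactly these two balls. In the plane, almost touching pairs were used
for a related purpose by Aronov et al.~\cite{AGPW}.

\begin{proof}[Proof of Theorem~\ref{the:helly}, lower bound]
  Let $\theta>0$ be small, let $\delta=\tan\theta$, and set
  \[
    u=(\cos\theta,\sin\theta,0,\dots,0),\qquad
    \nu=(-\sin\theta,\cos\theta,0,\dots,0),\qquad \ell=\R u .
  \]
  Let $P$ and $Q$ be the unit balls with centers
  $p=\delta u+\nu=(0,1/\cos\theta,0,\dots,0)$ and $q=-p$. Let
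  $k=2d-3$. For $1\le i\le k$ we define
  \[
    t_i=3i,\qquad
    m_i=(-1)^i\,(0,0,1,t_i^2,t_i^4,\dots,t_i^{2d-6})\in\R^d,\qquad
    \kappa_i=(1+|m_i|^2)^{-1/2},
  \]
  and let $X_i$ be the unit ball with center
  $x_i=t_iu+\kappa_i(m_i-\nu)$. The $2d-1$ balls of
  $\G=\{P,Q,X_1,\dots,X_k\}$ are all tangent to $\ell$. The reflection
  that negates the first coordinate fixes $P$ and $Q$. Let $Y_i$ and
  $\bar\ell$ be the images of $X_i$ and $\ell$ under this reflection,
  and let $\F=\G\cup\{Y_1,\dots,Y_k\}$. This family has $4d-4$ balls.
  They are disjoint for small $\theta$, because $|pq|>2$ and the first
  coordinates of $x_i$ and $y_i$ tend to $3i$ and $-3i$ as
  $\theta\to0$.

  The line $\bar\ell$ has direction
  $(\cos\theta,-\sin\theta,0,\dots,0)$, so its squared distance from
  $x_i$ is
  \[
    1+t_i^2-(t_i\cos2\theta+\kappa_i\sin2\theta)^2 .
  \]
  This is less than one for small $\theta$, since $\kappa_i>0$ does
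  not depend on $\theta$. Thus $\bar\ell$ meets the interior of every
  $X_i$, and by symmetry $\ell$ meets the interior of every $Y_i$. We
  now fix a sufficiently small $\theta$, with $\delta<3$. Both lines
  are transversals to $\F$, with the orders
  \[
    Y_k\cdots Y_1\,Q\,P\,X_1\cdots X_k
    \qquad\text{and}\qquad
    Y_k\cdots Y_1\,P\,Q\,X_1\cdots X_k .
  \]
  By Theorem~\ref{the:main}, $\F$ has no other geometric permutation.

  \medskip

  We show next that $\G$ pins $\ell$. The lines near $\ell$ are the
  lines $\{tu+v+tw: t\in\R\}$ with $v,w\in u^\perp$ small. Write the
  center of $Z\in\G$ as $t_Zu+n_Z$, where $n_Z\in u^\perp$ is a unit
  vector. Its squared distance from the line with parameters $(v,w)$
  is
  \begin{equation}
    \label{eq:lin}
    1-2L_Z(v,w)+O(|v|^2+|w|^2),\qquad\text{where}\quad
    L_Z(v,w)=n_Z\cdot(v+t_Zw).
  \end{equation}
  A relation
  $\lambda_PL_P+\lambda_QL_Q+\sum_i(\lambda_i/\kappa_i)L_{X_i}=0$
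  between these linear forms holds if and only if
  \[
    \sum_i(-1)^i\lambda_it_i^{\,j}=0\quad(0\le j\le k-2),\qquad
    \lambda_P-\lambda_Q=\sum_i\lambda_i,\qquad
    \delta(\lambda_P+\lambda_Q)=\sum_i\lambda_it_i .
  \]
  Here the first group of equations restates
  $\sum_i\lambda_im_i=\sum_i\lambda_it_im_i=0$. It is a Vandermonde
  system of rank $k-1$, and its solutions are the multiples of
  $\lambda_i=\binom{k-1}{i-1}$. For this solution the last two
  equations determine $\lambda_P$ and $\lambda_Q$, and both are
  positive since $t_i>\delta$ for all $i$.

  So the $2d-1$ forms $L_Z$ satisfy exactly one linear relation up to
  scaling, and all its coefficients are positive. Consequently, any
  $2d-2$ of them are a basis of the space of linear forms in $(v,w)$,
  and at every $(v,w)\ne0$ some $L_Z$ is negative. By compactness of
  the unit sphere, there is a constant $\mu>0$ with
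  $\min_ZL_Z(v,w)\le-\mu\,|(v,w)|$. By~\eqref{eq:lin}, every other
  line sufficiently close to $\ell$ misses a ball of $\G$, and so
  $\ell$ is pinned.

  \medskip

  By Lemma~\ref{lem:contractible}, $\ell$ is then the only transversal
  to $\F$ with its order, and by symmetry the same holds for
  $\bar\ell$. Hence $\ell$ and $\bar\ell$ are the only transversals to
  $\F$, and no line meets the interiors of all balls of $\F$.

  On the other hand, let $X\in\G$. There is a vector $(v,w)$ with
  $L_Z(v,w)=1$ for all $Z\in\G\setminus\{X\}$. By~\eqref{eq:lin}, a
  small positive multiple of it defines a line that meets the
  interiors of all these balls, and this line still meets the
  interiors of the $Y_i$. By symmetry, it follows that for every
  $X\in\F$ some line meets the interiors of all balls of
  $\F\setminus\{X\}$.

  We finally shrink all balls about their centers to a common radius
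  slightly less than one, and rescale. The result is a family of
  $4d-4$ disjoint unit balls without a transversal, every proper
  subfamily of which has a transversal.
\end{proof}

\section{Concluding remarks}

The incompatibility lemma holds with no margin. Consider four mutually
touching unit balls. The line through the contact points of $A,B$ and
of $C,D$ realizes $\ord{ABCD}$ if ties may be broken freely, and the
line through the contact points of $A,C$ and of $D,B$ then realizes
$\ord{ACDB}$. Our proof excludes such lines through the strict
inequality $r>0$ at the end of the proof of Lemma~\ref{lem:acdb}.

\medskip

Theorem~\ref{the:helly} and Danzer's theorem together determine the
Helly number in every dimension $d\ge2$:
\[
  H_d=\max\{5,\,4d-4\}.
\]
Our proof of Theorem~\ref{the:hadwiger} relies on the bound on the
number of geometric permutations, and so it does not apply to disjoint
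balls of arbitrary radii. For these, the constant in the Hadwiger-type
theorem (with a transversal of any order in the conclusion) is $2d-1$
or $2d$~\cite{BGP,CGH}, and we do not know which.

\end{document}
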